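# Phase space localization of chaotic eigenstates: A scar term in the level velocity–intensity correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation between level velocities and wave packet intensities of a chaotic map has so far been evaluated in the diagonal approximation. We determine its mean rigorously for an ensemble of quantizations of the bakers map, with an error smaller than ħ by a power of ħ. The result has two parts. One is the sum of classical correlations predicted by Lakshminarayan, Cerruti and Tomsovic. The other is an explicit sum over short periodic orbits, also of order ħ, which is absent from their formula. On periodic and homoclinic orbits the total grows as ħ ln(1/ħ), with the orbit average of the observable as its coefficient. The proof rests on an exact expression for the distribution of a single eigenstate. It also yields the inverse participation ratio and the variance of the level velocities.

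## I. INTRODUCTION

Eigenstates of a classically chaotic system are expected to resemble Gaussian random waves that fill phase space evenly [1]. Short unstable periodic orbits modify this picture by scarring [2]. A sensitive way to detect such localization is to correlate the motion of the levels under a perturbation $\hat A$ with the intensities of a wave packet $|\alpha\rangle$ [3,4]. For a quantum map with $N$ eigenstates $\psi_i$ the relevant quantity is

$$C_A(\alpha)=\sum_i|\langle\alpha|\psi_i\rangle|^2\,\langle\psi_i|\hat A|\psi_i\rangle .\tag{1}$$

When the spectrum is simple, this is also the infinite-time average of $\hat A$ in the state $|\alpha\rangle$. Its random matrix average is zero for traceless $\hat A$.

Lakshminarayan, Cerruti and Tomsovic (LCT) [5] expressed Eq. (1) for the bakers map as $1/N$ times a sum of classical correlations, with one series for each symmetry. Their derivation keeps only diagonal pairs of orbits, and takes the value found at moderate times to be the infinite-time limit. Their closed form for the backward correlations also stops at half the logarithmic time.

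Related predictions combine short-time dynamics with an assumption of random behavior at long times. They include the scar theory of Kaplan and Heller [6], the intensity correlations of Kaplan and Smith [7], and quantum birthmarks [8]. On the rigorous side, Degli Esposti, Nonnenmacher and Winn [9] bounded the quantum variance of the bakers map by $O(1/\ln N)$. Random perturbations have been used to obtain Gaussian statistics of propagated states [10], of traces [11] and of smoothed level counts [12]. None of these results determines Eq. (1), which involves individual eigenstates at the resolution of one Planck cell.

Here we prove an asymptotic formula, Eq. (26), for the mean of Eq. (1) over random quantizations of the bakers map. The ensemble breaks parity and time reversal, so the LCT prediction for it is their series for the identity. We recover that series and find that a further term must be added.

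Several ingredients are borrowed. The ensemble uses the Poisson kernel of scattering theory [13], and smooth cutoffs as in work on open bakers maps [14]. Section II B is a nonlinear version of Aleksandrov's spectral averaging (see [15] for the matrix case). The classes of itineraries in Sec. III B are the clusters studied by Gutkin and Osipov [16]. The idea that short-time dynamics fixes the covariance of Gaussian eigenstates underlies [6,7].

## II. CORRELATION FOR THE QUANTUM BAKERS MAP

### A. Generalities

The bakers map $f$ acts on the unit square through the affine branches $f_j(q,p)=(2q-j,(p+j)/2)$, where $j=\lfloor 2q\rfloor$. Its Lyapunov exponent is $\lambda=\ln2$. Let $N$ be even, $\hbar=1/(2\pi N)$, $\tau=\log_2N$, $e(x)=e^{2\pi ix}$ and $q_i=p_i=(i+\frac12)/N$. The usual quantization [17] is

$$B=F_N^{-1}(F_{N/2}\oplus F_{N/2}),\qquad (F_N)_{ii'}=N^{-1/2}e(-Np_iq_{i'}).$$

The Gaussian centered at $z=(q,p)$, its Wigner function, and the map from the line to $\mathbb C^N$ are

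$$\begin{gathered}\phi_z(x)=(2N)^{1/4}e^{-\pi N(x-q)^2}e(Npx),\qquad W_z(z')=2Ne^{-2\pi N|z'-z|^2},\\ (J\psi)_i=N^{-1/2}\sum_{s\in\mathbb Z}(-1)^s\psi(q_i+s).\end{gathered}\tag{2}$$

The wave packets $|z\rangle=J\phi_z$ satisfy $N\int|z\rangle\langle z|\,dz=1$, the integral being over the square. We fix a smooth real function $A$ on the torus with zero mean. Its quantization is defined by $\hat AJ=J\,\mathrm{Op}(A)$, where Op is Weyl quantization on the line.

Fix a small $\delta>0$ and put

$$k=\lfloor\tau/20\rfloor,\quad m=2k,\quad r=\lfloor\delta\tau\rfloor,\quad\epsilon=2^{-r},\quad n_0=\lceil\tau^3/\epsilon\rceil .\tag{3}$$

Thus $\epsilon$ is of order $N^{-\delta}$. Let $\eta:\mathbb R\to[0,1]$ vanish on $(-\infty,1]$, equal one on $[2,\infty)$, and obey the Gevrey bounds $|\eta^{(j)}|\le C^j(j!)^2$. Writing $[x]$ for the distance to the nearest integer, define

$$\begin{gathered}\chi(q)=\eta\!\left(\frac{[2q]}{\epsilon}\right),\qquad \zeta(q,p)=\eta\!\left(\frac{pq^3}{\epsilon^4}\right)\eta\!\left(\frac{(1-p)(1-q)^3}{\epsilon^4}\right),\\ \varphi(q)=\xi_{\lfloor2^mq\rfloor}\,\eta\!\left(\frac{4[2^mq]}{\epsilon}\right).\end{gathered}\tag{4}$$

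Here $\zeta$ is set to zero outside the square, and the $2^m$ phases $\xi_\nu$ are independent and uniform on $[0,2\pi)$. Both $\chi$ and $\zeta$ equal one except within $2\epsilon$ of the discontinuities of $f$.

Let $\hat\zeta=N\int\zeta(z)|z\rangle\langle z|\,dz$ and $X=\chi(\hat q)\hat\zeta$. Then $X$ is a nonunitary contraction. Set $\Lambda=(1-X^*X)^{1/2}$ and $\Lambda_*=(1-XX^*)^{1/2}$. The ensemble is

$$U=U_0S,\qquad U_0=Be^{i\varphi(\hat q)},\qquad S=X+\Lambda_*V(1+X^*V)^{-1}\Lambda,\tag{5}$$

with $V$ Haar distributed on $U(N)$ and independent of $\varphi$. In words, we add a random potential of size ħ and a random unitary scatterer along the cuts. The $\psi_i$ are from now on an orthonormal eigenbasis of $U$, and $\mathbb E$ is the ensemble average. We write

$$T=U_0X,\qquad T_n=T^n,\quad T_{-n}=T^{*n}\quad(n\ge0).$$

Three sizes of error occur.

- The sign $\simeq$ means equality up to $O(N^{-M})$ for every $M$.
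- The sign $\approx$ means equality up to $O(\epsilon^{-C}N^{-c})$, with exponents $C,c>0$ independent of $\delta$.
- A quantity is *tiny* if it is $O(e^{-c/\epsilon^2})$. It remains tiny when multiplied by $4^{n_0}$ or by a power of $N$.

Equation (5) has the same classical limit as $B$. We show below that $U$ averages to $T$ over $V$. For a smooth $a$ supported away from the discontinuities it follows that

$$\mathbb E\|(U-T)\hat a\|_{HS}^2=\mathrm{Tr}\,\hat a^*(1-X^*X)\hat a\simeq0 .$$

Together with Eq. (10), this gives $\|U\hat aU^*-\widehat{a\circ f^{-1}}\|=O(N^{-3/4})$ with probability $\simeq1$.

We call a centroid $\alpha$ *admissible* if $f^t\alpha$ is at least $2\sqrt\epsilon$ from the boundary of the square for all $|t|\le\tau$. The excluded area is $O(\tau\sqrt\epsilon)$. Every periodic point other than the two corner fixed points is admissible for large $N$, and so is every point homoclinic to its orbit.

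### B. Distribution of the eigenstates

In this subsection $\varphi$ is fixed, and $T$ is assumed to have spectral radius less than one.

First, $VX^*$ almost surely has spectral radius less than one. Indeed, write $X^*=Q(XX^*)^{1/2}$ with $Q$ unitary. An eigenvector of $VX^*$ with a unimodular eigenvalue would be an eigenvector of the Haar matrix $VQ$ lying in the proper subspace $\ker\Lambda_*$. This has probability zero.

We can therefore replace $V$ by $e^{is}V$ and obtain an analytic family $U_s$. Its average over $s$ is $T$, by the geometric series.

The block matrix $\begin{pmatrix}X&\Lambda_*\\ \Lambda&-X^*\end{pmatrix}$ is unitary, and Eq. (5) for $U_s$ is equivalent to

$$U_s\psi=U_0(X\psi+\Lambda_*u),\qquad v=\Lambda\psi-X^*u,\qquad u=e^{is}Vv .\tag{6}$$

Here $u$ and $v$ are determined by $\psi$. Since $\|u\|=\|v\|$, the operator $U_s$ is unitary. Define

$$R_\theta=(e^{i\theta}-T)^{-1}U_0\Lambda_*,\qquad\Theta_\theta=\Lambda R_\theta-X^* .$$

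Conservation of norm by the block matrix shows that $\Theta_\theta$ is unitary. By Eq. (6), $u\mapsto\psi=R_\theta u$ is a bijection from the solutions of $V\Theta_\theta u=e^{-is}u$ to those of $U_s\psi=e^{i\theta}\psi$. Also, because $U_0\Lambda_*^2U_0^*=1-TT^*$,

$$\Sigma_\theta:=R_\theta R_\theta^*=\sum_{n\in\mathbb Z}e^{-in\theta}T_n .\tag{7}$$

Now follow an analytic eigenbranch $\theta(s),\psi(s)$. A unitary operator independent of $s$ takes $(\psi,u)$ to $(e^{i\theta}\psi,e^{-is}V^*u)$. It preserves the scalar product of this vector with its $s$-derivative, which gives

$$\theta'(s)=\|u\|^2/\|\psi\|^2>0 .$$

For each $\theta$ the matrix $V\Theta_\theta$ is Haar distributed, so almost surely its spectrum is simple for almost every $\theta$. Since $\theta'>0$, the spectrum of $U_s$ is then simple for almost every $s$.

Let $\Phi$ be a bounded function of a normalized state, independent of its phase. Changing variables from $s$ to $\theta$ on each branch gives

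$$\int_0^{2\pi}\!ds\sum_i\Phi(\psi_i(s))=\int_0^{2\pi}\!d\theta\sum_{j=1}^N\|R_\theta u_j\|^2\,\Phi\!\left(\frac{R_\theta u_j}{\|R_\theta u_j\|}\right),$$

where the $u_j$ are the normalized eigenvectors of $V\Theta_\theta$. Taken in random order, each is uniform on the unit sphere up to phase. Averaging over $V$, we obtain the exact identity

$$\mathbb E_V\sum_i\Phi(\psi_i)=\int_0^{2\pi}\frac{d\theta}{2\pi}\;\mathbb E_\Psi\!\left[\|\Psi\|^2\,\Phi\!\left(\frac{\Psi}{\|\Psi\|}\right)\right],\tag{8}$$

where $\Psi$ is a circular complex Gaussian vector with covariance $\Sigma_\theta$.

The infinite-time problem for $U$ has thus been replaced by one for the decaying evolution $T^n$. It will be enough to follow the latter up to time $n_0$.

## III. SEMICLASSICAL EVALUATION

### A. The propagator as a sum over itineraries

Let $\mathcal S$ be the class of symbols on the plane with $|\partial^ja|\le C_jN^{|j|/8}$. For small $\delta$ it contains $\chi$, $\zeta$ and $e^{i\varphi}$, uniformly in the random phases. We use the following standard facts [18, Ch. 4].

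Operators with symbols in $\mathcal S$ are uniformly bounded. The product $\mathrm{Op}(a)\mathrm{Op}(b)$ has symbol $ab+O(N^{-3/4})$ in $\mathcal S$. This symbol is $\simeq0$ off the support of either factor, and decays rapidly with the distance from it. Affine symplectic maps transport Weyl symbols exactly.

Rescaling about $z$ by $\sqrt N$ shows that $\mathrm{Op}(a)\phi_z-a(z)\phi_z$ is $N^{-3/8}$ times a function in a bounded set of Schwartz space. Its norm is therefore $O(N^{-3/8})$, and the Wigner function obeys

$$\big|W[\mathrm{Op}(a)\phi_z]-|a|^2W_z\big|(z')\le CN^{-3/8}\,N\,(1+\sqrt N|z'-z|)^{-3}.\tag{9}$$

On the line, $f_j$ is quantized by the unitary operator

$$M_j\psi(x)=2^{-1/2}e(Njx/2)\,\psi\big((x+j)/2\big).$$

With $\hat\psi(p)=\sqrt N\int\psi(x)e(-Npx)\,dx$, this reads $\widehat{M_j\psi}(p)=\sqrt2\,e(Njp)\hat\psi(2p-j)$. Poisson summation gives

$$(F_NJ\psi)_i=N^{-1/2}\sum_s(-1)^s\hat\psi(p_i+s).$$

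If $\psi$ is supported in the $j$th half of $[0,1]$, it also gives

$$(F_NBJ\psi)_i=(2/N)^{1/2}\sum_s(-1)^{s+j}\hat\psi(2p_i-j+s)$$

for $p_i$ in the $j$th half, and zero otherwise.

Embed $\mathbb C^N$ in $L^2(\mathbb R)$ by sending the $i$th momentum state to $1_{[0,1]}(x)e(Np_ix)$. If $\psi$ and $\hat\psi$ are negligible outside $[0,1]$, the two formulas say that $J\psi\simeq\psi$ and $BJ\psi\simeq JM_j\psi$.

Let $g_j$ be $\chi e^{i\varphi}$ restricted to the $j$th half. Applying these relations to $\phi_z$, $g_j\phi_z$ and $M_jg_j\phi_z$ for $z\in\operatorname{supp}\zeta$ gives

$$T\simeq\mathcal LZ,\qquad\mathcal L=M_0g_0+M_1g_1,\qquad Z=N\!\int\zeta(z)|\phi_z\rangle\langle\phi_z|\,dz .\tag{10}$$

Here $Z=\mathrm{Op}(\zeta*W_0)$ and $\|\mathcal L\|\le2$.

The form of $\zeta$ was chosen so that it acts only once. Suppose $z\in\operatorname{supp}\zeta$, $q\in\operatorname{supp}g_0$ and $z'=f_0z$. Then

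$$p'q'^3=4pq^3\ge4\epsilon^4,\qquad(1-p')(1-q')^3\ge\epsilon^3/2 .$$

Hence $\zeta=1$ within $c\epsilon^4$ of $z'$. The other branch is symmetric.

If $q$ is farther than $N^{-1/4}$ from $\operatorname{supp}g_j$, then $g_j\phi_z$ is tiny. Otherwise, expand $g_j$ in plane waves $e(\kappa x)$. The Gevrey bounds make the coefficients $O(\exp[-c(|\kappa|N^{-1/8})^{1/2}])$. Up to a tiny error, $g_j\phi_z$ is thus a superposition of Gaussians centered within $N^{-1/4}$ of $z$. It follows that $(1-Z)\mathcal L\phi_z$ is tiny. Telescoping and using $\|T\|\le1$, we find

$$T^n\simeq\mathcal L^nZ\simeq Z\mathcal L^nZ\qquad(1\le n\le n_0).\tag{11}$$

These estimates also hold in trace norm, since $Z$ is an integral of rank-one operators. In matrix elements and traces of $T^n$ we may therefore replace $|\alpha\rangle$ by $\phi_\alpha$ and $\hat A$ by $\mathrm{Op}(A)$.

For a binary word $w=w_0\ldots w_{n-1}$, let $f_w=f_{w_{n-1}}\cdots f_{w_0}$, and define $M_w$ likewise. Given a final position $y\in[0,1]$, set $x_n=y$ and $x_t=(x_{t+1}+w_t)/2$. Then

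$$\mathcal L^n=\sum_we^{i\vartheta_w}\chi_wM_w,\qquad\chi_w(y)=\prod_{t<n}\chi(x_t),\quad\vartheta_w(y)=\sum_{t<n}\varphi(x_t),\tag{12}$$

with $\chi_w=0$ outside $[0,1]$. Since $dx_t/dy=2^{t-n}$, Leibniz's rule gives $|\chi_w^{(j)}|\le(C/\epsilon)^j(j!)^2$ uniformly in $w$. On the support of $\chi_w$ we have $[x_t]\ge\epsilon$ for $1\le t\le n$. In particular $\chi_w\equiv0$ if $w$ contains a run of $r+1$ equal letters.

Call a subword of $m$ consecutive letters a *window*, and identify it with an index $\nu$. For $t\le n-m$ we have $[2^mx_t]\ge\epsilon$ on the support of $\chi_w$. Hence $\varphi(x_t)$ is exactly the phase $\xi_\nu$ of the window starting at $t$. Let $\omega_w$ be the product of $e^{i\xi_\nu}$ over all windows of $w$.

The phases of the last $l=\min(n,m-1)$ steps can be factored out. For distinct words $v$ of length $l$, the ranges of $M_vZ$ are concentrated in momentum intervals separated by at least $2^{-l}\epsilon^4$. Take bump functions $\beta_v(p)$ with disjoint supports, equal to one near these intervals, and set

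$$b=\exp\Big[i\sum_v\vartheta_v(q)\beta_v(p)\Big]\in\mathcal S .$$

Then $\mathcal L^lZ\simeq\mathrm{Op}(b)\mathcal L_0^lZ$, where $\mathcal L_0$ is $\mathcal L$ with $\varphi=0$. With Eq. (11) this gives

$$T^n\simeq\mathrm{Op}(b)K_nZ,\qquad K_n=\mathcal L_0^l\mathcal L^{n-l}=\sum_w\omega_w\chi_wM_w .\tag{13}$$

Here $|b|=1$, and Eq. (11) for $\mathcal L_0$ and $\mathcal L$ shows that $\|K_nZ\|\le2$.

### B. Off-diagonal pairs

Write $w\sim w'$ if two words of length $n$ have the same windows with the same multiplicities. The average $\mathbb E\,\omega_w\bar\omega_{w'}$ is one in this case and zero otherwise. Let $D(w)$ be the number of $w'\sim w$.

Take $m\le n\le2n_0$. Prescribe the letters of an initial and a final segment, of total length at most $\tau$, and let $\langle\cdot\rangle_w$ be the uniform average over the other, *free*, letters. When only one segment is prescribed and it has length at least $m$, let $D'(w)$ count the words $w'\ne w$ that share it and satisfy $w'\sim w$. We show that

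$$\langle D^2\rangle_w\le n^C,\qquad\langle D'\rangle_w\le n^C2^{-k/4}.\tag{14}$$

Cut $w$ into consecutive blocks of $k$ letters, ignoring an incomplete last one. A block is *good* if its letters are free and its content occurs at no other position in $w$. Let $\mu$ count the blocks of free letters that are not good. The total number $\mu'$ of blocks that are not good is at most $\mu+23$.

We first bound the probability that $\mu\ge j$. There are at most $n^{2j}$ ways to choose $j$ free blocks and a second position for each. The required equalities form a graph on the letter positions, in which at least $jk$ free letters have a neighbor. A nontrivial component with $s$ free letters is constant with probability at most $2^{-s/2}$. Hence

$$\Pr(\mu\ge j)\le(n^22^{-k/2})^j .$$

Next let $w'\sim w$, and choose a bijection $\pi$ such that window $t$ of $w'$ equals window $\pi(t)$ of $w$. The first $2k-1$ letters of window $s$ of $w$ contain exactly one complete block. Call $s$ *regular* if that block is good. If $\pi(t)=s$ is regular and $t>0$, then window $t-1$ of $w'$ contains the same block one place farther to the right. This forces $\pi(t-1)=s-1$.

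Allowing one extra cut for $t=0$, the regular positions split into at most $\mu'+2$ intervals on which $\pi^{-1}$ is a translation. This leaves at most $n^{\mu'+3}$ choices. At most $k\mu'$ positions $t$ remain, in at most $\mu'+3$ intervals. Their windows are fixed by giving $\pi(t)$ at every $m$th position and at the end of each interval, which takes at most $3\mu'+6$ values. Thus $D\le n^{4\mu'+9}$. For small $\delta$, summing against the tail bound on $\mu$ gives the first part of Eq. (14).

By the Cauchy–Schwarz inequality, the second part follows once we know that $D'=0$ when $\mu=0$. Suppose the initial segment is prescribed; the other case is its mirror image.

For any string of $m-1$ letters, count the windows beginning with it minus the windows ending with it. Only the two ends of the word contribute to this difference. Equivalent words with the same beginning therefore have the same last $m-1$ letters.

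Now suppose that $w$ and $w'$ agree from a free position $j\le n-m+1$ onward. The $m-1$ letters starting at $j$ contain a good block, so window $j-1$ of $w'$ can only be window $j-1$ of $w$. Induction down to the prescribed segment gives $w'=w$.

### C. Propagation of the wave packet

Let $d=(\chi\zeta)^2$. Define the classical survival weights $s_n=\prod_{t=0}^{n-1}d\circ f^t$ and $s_{-n}=s_n\circ f^{-n}$, with $s_0=1$. By Sec. III A, $\zeta$ matters only in the first factor of $s_n$. We show that for all $\alpha$ in the square and $|n|\le n_0$,

$$c_n(\alpha):=\mathbb E\langle\alpha|T_n^*\hat AT_n|\alpha\rangle\approx\int W_\alpha\,s_n\,A\circ f^n .\tag{15}$$

For $n=0$ this is immediate, with the integral taken over the plane.

By Eq. (13), $\mathrm{Op}(b)$ can be dropped from $c_n$ at a cost $O(N^{-3/8})$. For $n\ge1$ the evolved state is then replaced by

$$\sum_w\omega_w\psi_w,\quad\psi_w=\chi_wM_wZ\phi_\alpha\qquad\text{(forward)},$$

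$$\sum_w\bar\omega_w\psi_w,\quad\psi_w=ZM_w^*\chi_w\phi_\alpha\qquad\text{(backward)}.$$

The vectors $\psi_w$ are not random. Put $h=\lfloor\tau/2\rfloor-7r$. We claim that $\|\psi_w\|^2\le C\sqrt N\,2^{-n}$. We also claim that, after tiny terms are discarded, all the words share their first (forward) or last (backward) $\min(n,h)$ letters.

In the forward case, $|Z\phi_\alpha(x)|\le CN^{1/4}e^{-cN(x-q_\alpha)^2}$. This gives the norm bound and restricts $x_0$ to within $N^{-1/2}/\epsilon$ of $q_\alpha$. If two surviving itineraries first differ at a time $t<h$, their positions then are at least $\epsilon$ apart. Their initial positions are at least $2^{-h}\epsilon$ apart, which is too far.

In the backward case, $\widehat{\chi_w\phi_\alpha}$ is $O(N^{1/4})$, and its part beyond $N^{-1/2}/\epsilon$ from $p_\alpha$ is tiny. Up to a tiny error, $ZM_w^*$ sees only the momenta reached under $f_w$ from $[\epsilon^4/2,1-\epsilon^4/2]$. They form an interval shorter than $2^{-n}$, which gives the norm bound. As there are no runs of $r+1$ letters, all intermediate momenta stay $\epsilon^5/2$ away from 0 and 1. Words that differ among their last $h$ letters thus reach momenta at least $2^{-h}\epsilon^5$ apart, which is again too far.

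For $n\le h$ there are no off-diagonal terms. For $n>h$, Eq. (14) bounds their contribution to the average by

$$C\sum_wD'(w)\|\psi_w\|^2\le C\sqrt N\,2^{-h}n^C2^{-k/4}\approx0 .$$

The forward diagonal terms are $\int W[Z\phi_\alpha]\,a_w\circ f_w$, where $a_w$ is the symbol of $\chi_w\mathrm{Op}(A)\chi_w$. It equals $\chi_w^2A+O(N^{-3/4})$ and is supported in the strip $0\le q\le1$. The preimages of this strip under the $f_w$ do not overlap. Summing over $w$ and using Eq. (9) gives Eq. (15).

The backward diagonal terms are $\int W[\chi_w\phi_\alpha]\,a\circ f_w^{-1}$, where $a$ is the symbol of $Z\,\mathrm{Op}(A)Z$. It equals $\zeta^2A+O(N^{-3/4}(1+|p|)^{-2})$. For fixed $z$, the momenta of the points $f_w^{-1}z$ differ by nonzero integers, so the errors can be summed over $w$. Equation (9) again gives Eq. (15).

Two more bounds follow from the same expansion. In the forward case $|\langle\phi_\alpha|\psi_w\rangle|\le\|\phi_\alpha\|_1\|\psi_w\|_\infty\le C2^{-n/2}$, and so

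$$\mathbb E|\langle\alpha|T^n|\alpha\rangle|^2\le C(2^{-n}+2^{-h}).\tag{16}$$

Also $\mathbb E\|K_n\phi_z\|^2\le C\sqrt N\,\langle D\,1_{\chi_w\not\equiv0}\rangle_w$, with no letters prescribed. The fraction of words with $\chi_w\not\equiv0$ is at most $(1-\epsilon/2)^{\lfloor n/(r+1)\rfloor}$, which is $\simeq0$ at $n=n_0$. Equations (13) and (14), with the integral for $Z$, then give

$$\mathbb E\|T^{n_0}\|^2\simeq0 .\tag{17}$$

### D. Traces and recurrences

Let $z_w=(q_w,p_w)$ be the fixed point of $f_w$. Up to a phase $e^{i\sigma_w}$, the operator $M_w$ is the dilation $\psi(x)\mapsto2^{-n/2}\psi(2^{-n}x)$ conjugated by the translation to $z_w$. A cyclic shift of $w$ conjugates $M_w$ by one of the $M_j$, and so leaves $\sigma_w$ unchanged. Let $\Omega_w$ be the product of $e^{i\xi_\nu}$ over the $n$ windows of the periodically continued word.

Consider $\mathrm{Tr}\,\hat aT^n$ with $a=A$ or $a=1$. Discarding the Fourier modes of $a$ above $N^{1/8}$ costs $\simeq0$. The kernel of $Z\,\mathrm{Op}(a)$ is then tiny at distances greater than $N^{-1/4}$.

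In the trace of each term of Eq. (12) we may therefore assume $|x_0-y|\le N^{-1/4}$, so that $|y-q_w|\le2N^{-1/4}$. On the support of $\chi_w$ the whole periodic orbit then stays $\epsilon-2N^{-1/4}$ from the integers. Hence $[2^mx_t]\ge\epsilon/2$ for every $t$, and $e^{i\vartheta_w}=\Omega_w$.

The trace of the dilation times an operator $\mathrm{Op}(c)$ is

$$2^{-n/2}N\iint c\!\left(\tfrac{1+2^{-n}}2\,y,\,p\right)e\big(-N(1-2^{-n})yp\big)\,dy\,dp .$$

Stationary phase applies uniformly in $n$, and we obtain

$$\mathrm{Tr}\,\hat aT^n\simeq\sum_w\Omega_we^{i\sigma_w}\,\frac{(\zeta a\chi_w)(z_w)+O(N^{-3/4})}{2\sinh(n\lambda/2)},\tag{18}$$

with remainders that are not random.

For $n\le m$, the average $\mathbb E\,\Omega_w\bar\Omega_{w'}$ is one if $w'$ is a cyclic shift of $w$, and zero otherwise. For $n>m$, append to $w$ its first $m-1$ letters, condition on these letters, and apply Eq. (14). In both cases

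$$\mathbb E|\mathrm{Tr}\,\hat aT^n|^2\le Cn^C\qquad(1\le n\le n_0).\tag{19}$$

The expectation of the dilation in $\phi_z$ is the Gaussian integral familiar from [5],

$$G_n(z)=\frac1{\sqrt{\cosh n\lambda}}\exp\left[-\frac{\cosh n\lambda-1}{2\hbar\cosh n\lambda}(q^2+p^2)-\frac{iqp}\hbar\tanh n\lambda\right].\tag{20}$$

Let $\alpha$ be admissible and $n\le m$. Because $2^{2m}N^{-1/3}\ll\epsilon$, all points within $N^{-1/3}$ of $\alpha$ follow the same itinerary $w$. Along it the cutoffs equal one and the phases are constant. The overlap with $\phi_\alpha$ is $\simeq0$ unless $z_w$ is among these points, in which case the accumulated phase is $\Omega_w$. Therefore

$$\langle\alpha|T^n|\alpha\rangle\simeq\sum_w\Omega_we^{i\sigma_w}G_n(\alpha-z_w),\tag{21}$$

and at most one term is not $\simeq0$.

For a periodic point $z$, let $A_\gamma(z)$ be the sum of $A$ over the distinct points of its orbit. For $n\le m$ we multiply Eq. (21) by the conjugate of Eq. (18) and average. For $n>m$ the averaged product is $\approx0$, by Eqs. (16) and (19). Since also $\mathrm{Tr}\hat A\simeq0$,

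$$\sum_{|n|\le n_0}\mathbb E\,\langle\alpha|T_n|\alpha\rangle\,\mathrm{Tr}\hat AT_{-n}\approx\sum_{1\le n\le\tau}\ \sum_{f^nz=z}\frac{A_\gamma(z)\operatorname{Re}G_n(\alpha-z)}{\sinh(n\lambda/2)} .\tag{22}$$

We have extended the sum on the right from $m$ to $\tau$. This is allowed because the $q_w$ have spacing $1/(2^n-1)$, so that the $n$th term is $O(n2^{-n}+nN^{-1/2})$.

### E. The classical correlations

In binary digits $f$ is the shift, and the digits are independent under the area measure. For $n\ge\tau/2$, average $W_\alpha$ over the digits of $q$ beyond the $j$th. This costs $C\sqrt N2^{-j}$ in $L^1$. Averaging $A\circ f^n$ over all the other digits costs $C2^{j-n}$ uniformly, and makes the two factors independent. Choose $j$ near $(n+\tau/2)/2$, and treat negative $n$ in the same way. This gives

$$\Big|\int W_\alpha\,A\circ f^n\Big|\le C\,2^{-(|n|-\tau/2)/2}.\tag{23}$$

The same argument shows that $\int A\,A\circ f^n$ decays exponentially.

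It remains to remove the weights $s_n$. We show that for $\rho=W_\alpha-1$ with $\alpha$ admissible, and also for $\rho=A$,

$$\sum_{|n|\le n_0}\int\rho\,s_n\,A\circ f^n=\sum_{n\in\mathbb Z}\int\rho\,A\circ f^n+O(\tau^5\sqrt\epsilon).\tag{24}$$

The event $d\circ f^t<1$ requires a run of $r-1$ equal digits at one of three specified places. Such a run has area $O(\epsilon)$. We check that it has $W_\alpha$-probability $O(\sqrt\epsilon)$.

A run among the digits of $q$ means $[2^jq]\le2\epsilon$ for some specified $j\ge0$. For $j\le\tau$ the Gaussian $2^jq$ is centered at least $2\sqrt\epsilon$ from the integers, so its wrapped density on that set is $O(\epsilon^{-1/2})$. For $j>\tau$ the wrapped density is bounded. The same holds for $p$. A run shared between $q$ and $p$ puts one of them within $\sqrt{2\epsilon}$ of an integer, which has probability $\simeq0$.

Put $L=\lceil4\tau\rceil$. For $|n|\le8L$, replacing $s_n$ by one therefore costs $O(\tau\sqrt\epsilon)$ per term.

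For $n>8L$, average $\rho$, $A$ and $d$ over the digits with index of modulus at least $L$. This changes the integral by $O(nN^{-2})$. Split $s_n=s's''s'''$, where $s'$ contains the first $2L$ factors and $s'''$ the last $2L$. The integral is $\simeq0$ if $s'$ is omitted, since $\rho$ is then independent of the rest and has mean $\simeq0$. It vanishes if $s'''$ is omitted, for the same reason applied to $A$. It therefore equals, up to $\simeq0$,

$$\int\rho\,(1-s')\,s''\,(1-s''')\,A\circ f^n .$$

By independence of the two ends this is $O(\tau\sqrt\epsilon\cdot\tau\epsilon)$. Negative $n$ is treated identically. Summing over $|n|\le n_0$ proves Eq. (24).

### F. The full correlation

Consider the event that

$$\|T^{n_0}\|\le N^{-10},\qquad\sum_{n=1}^{n_0}\big(|\mathrm{Tr}\,T^n|+|\mathrm{Tr}\hat AT^n|\big)\le N^{3/5}.$$

By Eqs. (17) and (19), its complement has probability $O(\epsilon^{-C}N^{-6/5})$. Since $C_A(\alpha)$ is bounded, the complement contributes $\approx0$ to $N\,\mathbb EC_A(\alpha)$. On the event itself Eq. (8) applies, $\|\Sigma_\theta\|\le3n_0$, and Eq. (7) can be truncated to $|n|\le n_0$ with error $O(N^{-9})$.

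Put $I=|\langle\alpha|\Psi\rangle|^2$, $Y=\langle\Psi|\hat A|\Psi\rangle$ and $\Delta=\|\Psi\|^2-N$. In every fixed Gaussian moment, $I=O(n_0)$ while $Y$ and $\Delta$ are $O(N^{3/5})$. Using $|Y|\le C\|\Psi\|^2$, we have

$$\frac{N\,IY}{\|\Psi\|^2}=IY-\frac{IY\Delta}N+O\!\left(\frac{I\,(|Y|\Delta^2+|\Delta|^3)}{N^2}\right),$$

and the remainder averages to $\approx0$. Wick's theorem gives

$$\mathbb E_\Psi IY=\langle\alpha|\Sigma\hat A\Sigma|\alpha\rangle+\langle\alpha|\Sigma|\alpha\rangle\,\mathrm{Tr}\hat A\Sigma,$$

$$\mathbb E_\Psi IY\Delta=\langle\alpha|\Sigma|\alpha\rangle\big[\mathrm{Tr}\hat A\Sigma^2+(\mathrm{Tr}\hat A\Sigma)(\mathrm{Tr}\Sigma-N)\big]+O(n_0^3N^{3/5}).$$

The term with a product of two traces averages to $O(\epsilon^{-C})$, by Eq. (19). Thus

$$N\,\mathbb EC_A(\alpha)\approx\mathbb E\!\int\!\frac{d\theta}{2\pi}\left[\langle\alpha|\Sigma\hat A\Sigma|\alpha\rangle+\langle\alpha|\Sigma|\alpha\rangle\,\mathrm{Tr}\hat A\Sigma-\langle\alpha|\Sigma|\alpha\rangle\frac{\mathrm{Tr}\hat A\Sigma^2}N\right].\tag{25}$$

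Here $\Sigma$ denotes the truncated series. The integrand is $O(n_0^3N)$, so we have been able to drop the restriction to the event.

The first term of Eq. (25) is $\sum_nc_n(\alpha)$, and the second is Eq. (22). In the third, $\langle\alpha|\Sigma|\alpha\rangle$ can be replaced by one, for the following reasons.

Its terms with $|n|>m$ contribute $\approx0$, by Eq. (16). By Eq. (21), those with $1\le|n|\le m$ average to $\simeq0$ over the single phase $\xi_\nu$ of the cell containing $q_\alpha$. Changing this phase changes $T$ by a matrix of rank at most $2^{-m}N+1$. It therefore changes $N^{-1}\mathrm{Tr}\hat A\Sigma^2$ by only $O(n_0^32^{-m})\approx0$.

By the resolution of the identity, the third term is then $\approx-\sum_n\int c_n(z)\,dz$. Equations (15) and (24) evaluate the first and third terms together. This proves our main result.

**Result.** *There is a $\delta_0>0$ such that, for each fixed $0<\delta<\delta_0$ and each smooth real $A$ of zero mean, the ensemble (5) satisfies*

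$$N\,\mathbb E\,C_A(\alpha)=\sum_{n\in\mathbb Z}\int W_\alpha\,A\circ f^n+\sum_{1\le n\le\tau}\ \sum_{f^nz=z}\frac{A_\gamma(z)\operatorname{Re}G_n(\alpha-z)}{\sinh(n\lambda/2)}+O(N^{-\delta/3})\tag{26}$$

*as $N\to\infty$ through even integers, uniformly over admissible $\alpha$.*

The second sum comes from the product of two functions of quasi-energy in Eq. (25). One is the spectral envelope $\langle\alpha|\Sigma_\theta|\alpha\rangle$ of the wave packet. The other is $\mathrm{Tr}\hat A\Sigma_\theta$, through which periodic orbits modulate the level velocities. A short orbit near $\alpha$ modulates both, so we call this sum the *scar term*.

## IV. FEATURES OF THE CORRELATION

### A. Special case and verifications

LCT use the weight $\sqrt2N\exp[-(\delta q^2+\delta p^2)/2\hbar-i\,\delta q\,\delta p/\hbar]$ in place of $W_\alpha$, where $(\delta q,\delta p)$ is the displacement from $\alpha$. The two weights have the same marginals. Moreover, $A\circ f^n$ has Lipschitz constant $O(2^{-|n|})$ in $p$ for $n\ge0$, and in $q$ for $n\le0$. The first sum in Eq. (26) therefore agrees with $N$ times their series for the identity, up to $O(N^{-1/2})$.

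For $A=\cos2\pi q$ and $n\ge0$ the integrals are elementary:

$$\begin{aligned}\int W_\alpha\,A\circ f^n&\simeq e^{-\pi4^n/2N}\cos(2\pi2^nq_\alpha),\\ \int W_\alpha\,A\circ f^{-n}&\simeq e^{-\pi4^{-n}/2N}\sum_{\nu=0}^{2^n-1}\Pi_\nu\cos\frac{2\pi(q_\alpha+\bar\nu)}{2^n}.\end{aligned}\tag{27}$$

Here $\bar\nu$ is the bit reversal of $\nu$, and

$$\Pi_\nu=\sqrt{2N}\int_{\nu2^{-n}}^{(\nu+1)2^{-n}}e^{-2\pi N(p-p_\alpha)^2}dp .$$

The first line is the LCT forward correlation. The second reduces to their backward correlation while a single $\Pi_\nu$ dominates, but it holds at all times. Equation (23) shows that the backward series converges.

Both sums in Eq. (26) are unchanged when $A$ is replaced by $A\circ f$. The mean correlations of $\cos2\pi q$ and $\cos(2\pi2^jq)$, for fixed $j$, therefore differ by $O(N^{-1-\delta/3})$. This is the scale invariance observed in [5].

### B. Classical features in the correlation

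Let $\alpha$ lie on a fixed orbit of primitive period $\ell\ge2$. Other periodic points of period at most $m$ are at distance at least $c2^{-m}$. Within the error of Eq. (26), the scar term is therefore

$$A_\gamma\sum_{j\ge1}\frac1{\sinh(j\ell\lambda/2)\sqrt{\cosh j\ell\lambda}} .\tag{28}$$

This is independent of $N$, and is nonzero whenever $A_\gamma\ne0$. For $A=\cos2\pi q$ on the period-2 orbit it is about $-1.16$. The sum of classical correlations alone thus misses the ensemble mean at order ħ.

Now let $\alpha$ be any point whose orbit keeps a fixed distance from the boundary. Then $|A(f^nz)-A(f^n\alpha)|\le C2^{|n|}|z-\alpha|$. Use this for $|n|\le\tau/2$, and Eq. (23) for larger $|n|$. Since the scar term is bounded,

$$N\,\mathbb E\,C_A(\alpha)=\sum_{|n|\le\tau/2}A(f^n\alpha)+O(1).$$

In particular, if $\alpha$ is on an orbit of period $\ell\ge2$, or is homoclinic to it,

$$\mathbb E\,C_A(\alpha)=\frac{A_\gamma}\ell\,\frac{\log_2N}N+O\!\left(\frac1N\right).\tag{29}$$

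A homoclinic point is thus as prominent as the orbit itself at leading order.

For $\cos2\pi q$, the coefficient $A_\gamma/\ell$ is $-1/2$ on the period-2 orbit, $-1/4$ on the period-4 orbit through $q=1/5$, and $-1/6$ on the period-3 orbits. For $\cos14\pi q$ the period-3 coefficient becomes $+1$. This is consistent with the order of prominence, and the selective enhancement, reported in [5].

### C. Participation ratio and level velocities

The same estimates give the two quantities used to normalize the correlation. For $P(\alpha)=\sum_i|\langle\alpha|\psi_i\rangle|^4$, replace $Y$ by $I$ in Sec. III F. The leading term is $\mathbb E_\Psi I^2=2\langle\alpha|\Sigma|\alpha\rangle^2$, and the others average to $\approx0$. Equations (16) and (21) then give, for admissible $\alpha$,

$$N\,\mathbb EP(\alpha)=2+4\sum_{1\le n\le\tau}\ \sum_{f^nz=z}|G_n(\alpha-z)|^2+O(N^{-\delta/3}).\tag{30}$$

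On an orbit of period $\ell\ge2$ this tends to $2\sum_{j\in\mathbb Z}1/\cosh(j\ell\lambda)$, the value predicted by Kaplan and Heller [6].

For the velocities, use

$$\frac{Y^2}{\|\Psi\|^2}=\frac{Y^2}N+O\!\left(\frac{Y^2|\Delta|+|Y|\Delta^2}{N^2}\right),\qquad\mathbb E_\Psi Y^2=\mathrm{Tr}\hat A\Sigma\hat A\Sigma+(\mathrm{Tr}\hat A\Sigma)^2 .$$

The remainder and the squared trace contribute $\approx0$. Since $\hat A=N\int A(z)|z\rangle\langle z|\,dz+O(1/N)$, what is left is $\sum_n\int A\,c_n$. Equations (15) and (24) give

$$\mathbb E\sum_i\langle\psi_i|\hat A|\psi_i\rangle^2=\sum_{n\in\mathbb Z}\int A\;A\circ f^n+O(N^{-\delta/3}).\tag{31}$$

This is the expected relation between the velocity variance and classical diffusion [19].

## V. SUMMARY AND CONCLUSIONS

For a random quantization of the bakers map, the mean level velocity–intensity correlation is given by Eq. (26) with a power-saving error. No diagonal approximation or extrapolation in time is involved. The eigenstate distribution is given exactly by Eq. (8), and the off-diagonal pairs are bounded by Eq. (14). The LCT sum of classical correlations is one part of the answer. Near short periodic orbits it must be supplemented by a scar term of order ħ.

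The result concerns the ensemble mean, for wave packets whose early orbits avoid the discontinuities. It is asymptotic, and no attempt has been made to optimize the exponent $\delta$. It does not cover the single operator $B$, or the additional series produced by parity and time reversal. Equation (8) itself uses no property of the bakers map, and applies to any quantum map closed by a scatterer of the form (5) for which $T^n$ decays.
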